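\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title[Rescaling and the second derivative test]
{Rescaling of unconditional Schauder frames and the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Tselishchev's theorem that every unconditional Schauder frame in a Hilbert space can be rescaled to a pair of frames. The scaling factors are read off from a maximum point of an explicit function, and the Bessel inequalities follow because the Laplacian is nonpositive at a maximum. The proof uses neither Khintchine's inequality nor any dilation, separation or minimax theorem, and it gives the same constant as the original one.
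\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $H$ is a complex Hilbert space whose inner product is linear in the first variable. A sequence $\{x_k\}$ in $H$ is \emph{$B$-Bessel} if
\begin{equation}
\sum_k |\la u,x_k\ra|^2\le B\|u\|^2,\qquad u\in H.
\end{equation}
It is a \emph{frame} if, in addition, this sum is at least $b\|u\|^2$ for some $b>0$ independent of $u$. A sequence of pairs $\{(x_k,y_k)\}_{k=1}^\infty$ is an \emph{unconditional Schauder frame} if
\begin{equation}\label{eq:expansion}
u=\sum_{k=1}^\infty \la u,y_k\ra x_k,\qquad u\in H,
\end{equation}
with unconditional convergence.

\subsection{}
The expansion \eqref{eq:expansion} does not change if $x_k$ is multiplied and $y_k$ is divided by the same positive number. Stoeva and Balazs \cite{SB13} conjectured that this freedom always suffices to make both sequences Bessel. Han, Larson, Liu and Liu \cite{HLLL14} related the question to completely bounded maps, and Balazs, Freeman, Popescu and Speckbacher \cite{BFPS24} reduced it to a finite-dimensional one. Tselishchev \cite{Tse25} settled the conjecture by proving the next two theorems.

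\begin{thm}\label{thm:frames}
For every unconditional Schauder frame $\{(x_k,y_k)\}_{k=1}^\infty$ in $H$ there are numbers $\alpha_k>0$ for which $\{\alpha_kx_k\}_{k=1}^\infty$ and $\{\alpha_k^{-1}y_k\}_{k=1}^\infty$ are frames.
\end{thm}

\begin{thm}\label{thm:bessel}
Let $x_k,y_k\in H$ be such that $\sum_{k=1}^\infty\la u,y_k\ra x_k$ converges unconditionally for each $u\in H$. Then there are numbers $\alpha_k>0$ for which $\{\alpha_kx_k\}_{k=1}^\infty$ and $\{\alpha_k^{-1}y_k\}_{k=1}^\infty$ are Bessel.
\end{thm}

The first theorem follows from the second. Indeed, if both rescaled sequences are $B$-Bessel, then \eqref{eq:expansion} and the Cauchy--Schwarz inequality give
\begin{equation}
\|u\|^4\le \Big(\sum_k|\la u,\alpha_k^{-1}y_k\ra|^2\Big)\Big(\sum_k|\la u,\alpha_kx_k\ra|^2\Big).
\end{equation}
Each factor is at most $B\|u\|^2$, so each is at least $B^{-1}\|u\|^2$.

\subsection{}
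The purpose of this note is to prove Theorem~\ref{thm:bessel} by calculus. The earlier routes to it that we know of all have two steps. First, a scalar inequality, \eqref{eq:hyp} below, is upgraded to a vector-valued one by averaging over random vectors. Then a duality theorem supplies the weights. In \cite{Tse25} the first step is Khintchine's inequality, and the second is the Stinespring-type representation of completely bounded maps.

Two older results from other areas also lead from \eqref{eq:hyp} to the weights. One is the disentanglement theorem of Carbery, H\"anninen and Valdimarsson \cite[Theorem 1.6]{CHV20}, applied to two operators on $\ell^2$ and the counting measure. It rests on Khintchine's inequality and a duality theory based on convex optimization. The other, for finite sequences, is the complex matrix cube theorem of Ben-Tal, Nemirovski and Roos \cite{BNR03}, which rests on Gaussian averaging and semidefinite duality.

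Our proof needs neither step. We maximize one function of two vectors $u,v$, define $\alpha_k$ by a formula in terms of the maximum point, and differentiate twice. The whole argument is in Section~\ref{sec:proof}, and no result of the papers above is used in it.

The idea of obtaining a Grothendieck-type factorization from a second order expansion at an extremal point is not new: see Haagerup's proof of the noncommutative Grothendieck inequality \cite{Haa85}. The property of the modulus that we exploit, its strict subharmonicity, is the one behind the complex uniform convexity of $L^1$ \cite{Glo75, DGT84}. We have not seen these ideas applied to the rescaling problem.

\section{Preliminaries and quantitative forms of the theorem}

\subsection{}\label{sec:ubp}
Under the hypothesis of Theorem~\ref{thm:bessel} there is a constant $C$ such that
\begin{equation}\label{eq:hyp}
\sum_k|\la u,y_k\ra|\,|\la v,x_k\ra|\le C\|u\|\,\|v\|,\qquad u,v\in H.
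\end{equation}
This is standard. Consider all operators $Su=\sum_{k=1}^n\eps_k\la u,y_k\ra x_k$ with $n\ge1$ and complex $|\eps_k|\le1$. For fixed $u$ and $v$, the left-hand side of \eqref{eq:hyp} equals $\sup_S|\la Su,v\ra|$. It is finite, because the scalar series $\sum_k\la u,y_k\ra\la x_k,v\ra$ converges unconditionally, hence absolutely. The uniform boundedness principle, applied in $v$ and then in $u$, shows that $C=\sup_S\|S\|$ is finite, and \eqref{eq:hyp} holds with this $C$.

\subsection{}
We shall prove the following statement. It contains the finite-dimensional result \cite[Theorem 2.2]{Tse25}, with the constant obtained there and under the same convention that the vectors are nonzero.

\begin{thm}\label{thm:quant}
Let $\{x_k\}$ and $\{y_k\}$ be finite or infinite sequences of nonzero vectors in $H$ satisfying \eqref{eq:hyp}. Then there are numbers $\alpha_k>0$ for which $\{\alpha_kx_k\}$ and $\{\alpha_k^{-1}y_k\}$ are $2C$-Bessel.
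\end{thm}

To deduce Theorem~\ref{thm:bessel}, apply this to the pairs in which both vectors are nonzero. For every other $k$, choose $\alpha_k>0$ so that $\|\alpha_kx_k\|^2$ and $\|\alpha_k^{-1}y_k\|^2$ are at most $2^{-k}$. These indices add at most $1$ to the Bessel bounds.

\subsection{}
For $a\in\ell^\infty$ let $D(a)$ be the diagonal operator on $\ell^2$ with diagonal $a$. A linear map $\Phi$ from a subspace of $\ell^\infty$ to $B(H)$ is \emph{completely bounded} if
\begin{equation}
\big\|(\Phi(a_{ij}))_{i,j=1}^m\big\|_{B(H^m)}\le K\big\|(D(a_{ij}))_{i,j=1}^m\big\|_{B((\ell^2)^m)}
\end{equation}
with $K$ independent of $m$ and of the $a_{ij}$. The least such $K$ is denoted by $\|\Phi\|_{cb}$. The operator form of the result \cite[Theorem 2.3]{Tse25} plays no part in our proof, but we recover it in Section~\ref{sec:cb}. Below, $e_k$ are the standard unit vectors.

\begin{thm}\label{thm:cb}
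Let $\Phi$ be a bounded linear map from $\ell^\infty_n$ or $c_0$ to $B(H)$, or a weak$^*$ continuous linear map from $\ell^\infty$ to $B(H)$. If every $\Phi(e_k)$ has rank one, then $\|\Phi\|_{cb}\le2\|\Phi\|$.
\end{thm}

\subsection{Remarks}

1. The choice of weights is easiest to see in a special case. Suppose that the sequences are finite, and that the left-hand side of \eqref{eq:hyp} attains its maximum over unit vectors at a pair $(u,v)$ for which no term vanishes. Then one can take
\[
\alpha_k^2=\frac{|\la u,y_k\ra|}{|\la v,x_k\ra|},
\]
by the computation of Section~\ref{sec:laplace} and the identity $\Delta|z|=1/|z|$. In general we replace $|z|$ by $\sqrt{1+|z|^2}$, which is smooth and has no zeros.

2. Since the $\alpha_k$ are real, Theorems~\ref{thm:frames} and~\ref{thm:bessel} pass to real Hilbert spaces by complexification.

3. We do not try to optimize the constant $2$. As noted in \cite{Tse25}, Gaussian averaging gives a smaller one.

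\section{The proof of Theorem~\ref{thm:quant}}\label{sec:proof}

\subsection{}
First let the sequences have finite length $n$, and fix $M>C$. We will find $t_1,\dots,t_n>0$ such that for all $h\in H$
\begin{equation}\label{eq:goal}
\sum_{k=1}^n t_k|\la h,x_k\ra|^2\le 2M\|h\|^2,\qquad
\sum_{k=1}^n t_k^{-1}|\la h,y_k\ra|^2\le 2M\|h\|^2.
\end{equation}
These sums do not change when $h$ is projected orthogonally onto the span of all the $x_k$ and $y_k$, so we may assume that $\dim H<\infty$.

Let $\varphi(z)=\sqrt{1+|z|^2}$ for $z\in\C$, and define
\begin{equation}
F(u,v)=\sum_{k=1}^n\varphi(\la u,y_k\ra)\,\varphi(\la v,x_k\ra)-\frac M2\big(\|u\|^2+\|v\|^2\big).
\end{equation}
From $\varphi(z)\le1+|z|$ and \eqref{eq:hyp} we get
\[
F(u,v)\le n+\|u\|\sum_{k=1}^n\|y_k\|+\|v\|\sum_{k=1}^n\|x_k\|-\frac{M-C}{2}\big(\|u\|^2+\|v\|^2\big).
\]
Thus $F$ tends to $-\infty$ at infinity, and so it attains its maximum at some point $(u_0,v_0)$. Put
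\begin{equation}
t_k=\frac{\varphi(\la u_0,y_k\ra)}{\varphi(\la v_0,x_k\ra)}.
\end{equation}

\subsection{}\label{sec:laplace}
Let $\Delta=\partial_p^2+\partial_q^2$ be the Laplacian in the variable $z=p+iq$. Then
\[
\Delta\varphi=\Big(\frac1\varphi-\frac{p^2}{\varphi^3}\Big)+\Big(\frac1\varphi-\frac{q^2}{\varphi^3}\Big)=\frac1\varphi+\frac1{\varphi^3}\ge\frac1\varphi.
\]
Also, for $b,c\in\C$ and $h\in H$,
\[
\Delta\big[\varphi(b+cz)\big]=|c|^2(\Delta\varphi)(b+cz),\qquad \Delta\|v_0+zh\|^2=4\|h\|^2.
\]
The smooth function $z\mapsto F(u_0,v_0+zh)$ has a maximum at $z=0$, so its Laplacian there is nonpositive. This says that
\begin{equation}
2M\|h\|^2\ge\sum_{k=1}^n\varphi(\la u_0,y_k\ra)\,(\Delta\varphi)(\la v_0,x_k\ra)\,|\la h,x_k\ra|^2\ge\sum_{k=1}^n t_k|\la h,x_k\ra|^2,
\end{equation}
which is the first inequality in \eqref{eq:goal}. The function $z\mapsto F(u_0+zh,v_0)$ gives the second one in the same way, since the numerator and denominator of $t_k$ exchange roles.

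\subsection{}
What remains is a routine passage to the limit, as in \cite[Section 2]{BFPS24}. Let the sequences now be finite or infinite. For each $n$, apply \eqref{eq:goal} with $M=C+1/n$ to the pairs with index $k\le n$, and call the resulting weights $t_k^{(n)}$. Taking $h=x_k$ in the first inequality and $h=y_k$ in the second, we see that
\[
0<\frac{\|y_k\|^2}{2(C+1)}\le t_k^{(n)}\le\frac{2(C+1)}{\|x_k\|^2},\qquad n\ge k.
\]
Hence, along a diagonal subsequence, $t_k^{(n)}\to t_k\in(0,\infty)$ for every $k$. In the limit, all finite partial sums of $\sum_k t_k|\la h,x_k\ra|^2$ and of $\sum_k t_k^{-1}|\la h,y_k\ra|^2$ are at most $2C\|h\|^2$. So the numbers $\alpha_k=\sqrt{t_k}$ have the required property. This proves Theorem~\ref{thm:quant}, and with it Theorems~\ref{thm:frames} and~\ref{thm:bessel}. \qed

\section{From rescaling to completely bounded maps}\label{sec:cb}

\subsection{}
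We now deduce Theorem~\ref{thm:cb}; this is the easy direction of the equivalence found in \cite{HLLL14}. Write $\Phi(e_k)u=\la u,y_k\ra x_k$ with $x_k,y_k\ne0$. The operators $S$ of Section~\ref{sec:ubp} have norm at most $\|\Phi\|$, so \eqref{eq:hyp} holds with $C=\|\Phi\|$. Take $\alpha_k$ from Theorem~\ref{thm:quant}. The operators $X,Y:H\to\ell^2$ given by
\[
Xu=(\la u,\alpha_kx_k\ra)_k,\qquad Yu=(\la u,\alpha_k^{-1}y_k\ra)_k
\]
have norm at most $\sqrt{2C}$. The identity $\Phi(a)=X^*D(a)Y$ holds for $a=e_k$, and hence for all $a$ by linearity and continuity (weak$^*$ continuity in the case of $\ell^\infty$). Therefore
\[
(\Phi(a_{ij}))_{i,j=1}^m=(X\oplus\dots\oplus X)^*\,(D(a_{ij}))_{i,j=1}^m\,(Y\oplus\dots\oplus Y),
\]
and $\|\Phi\|_{cb}\le\|X\|\,\|Y\|\le2\|\Phi\|$. \qed

\subsection{}
The version for $\ell^\infty$ is stated in \cite{Tse25} without weak$^*$ continuity. The maps $\Phi(a)u=\sum_k a(k)\la u,y_k\ra x_k$ arising from the rescaling problem do have this property, but for general maps it cannot be omitted.

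To see this, take a bounded map $\Psi:\ell^\infty\to B(\ell^2)$ that is not completely bounded, for instance the direct sum of the normalized examples of Loebl recalled in \cite[Section 2.6, Remark 3]{Tse25}. Split $\N$ into infinite sets $N_1,N_2,\dots$, and let $(Qa)(j)$ be the limit of $a\in\ell^\infty$ along a fixed free ultrafilter on $N_j$. Then $\Phi=D+\Psi\circ Q$ is bounded, and $\Phi(e_k)=D(e_k)$ has rank one. Let $Jb$ be the sequence equal to $b(j)$ on $N_j$. Then $J$ is a $*$-homomorphism of $\ell^\infty$ and $\Psi=(\Phi-D)\circ J$, so $\Phi$ is not completely bounded.

\begin{thebibliography}{HLLL14}

\bibitem[BFPS24]{BFPS24}
P. Balazs, D. Freeman, R. Popescu, M. Speckbacher,
\emph{Quantitative bounds for unconditional pairs of frames},
J. Math. Anal. Appl. \textbf{531} (2024); arXiv:2212.00947.

\bibitem[BNR03]{BNR03}
A. Ben-Tal, A. Nemirovski, C. Roos,
\emph{Extended matrix cube theorems with applications to $\mu$-theory in control},
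Math. Oper. Res. \textbf{28} (2003), 497--523.

\bibitem[CHV20]{CHV20}
A. Carbery, T. S. H\"anninen, S. I. Valdimarsson,
\emph{Disentanglement, multilinear duality and factorisation for non-positive operators},
arXiv:2003.03326.

\bibitem[DGT84]{DGT84}
W. J. Davis, D. J. H. Garling, N. Tomczak-Jaegermann,
\emph{The complex convexity of quasi-normed linear spaces},
J. Funct. Anal. \textbf{55} (1984), 110--150.

\bibitem[Glo75]{Glo75}
J. Globevnik,
\emph{On complex strict and uniform convexity},
Proc. Amer. Math. Soc. \textbf{47} (1975), 175--178.

\bibitem[Haa85]{Haa85}
U. Haagerup,
\emph{The Grothendieck inequality for bilinear forms on $C^*$-algebras},
Adv. Math. \textbf{56} (1985), 93--116.

\bibitem[HLLL14]{HLLL14}
D. Han, D. R. Larson, B. Liu, R. Liu,
\emph{Operator-valued measures, dilations, and the theory of frames},
Mem. Amer. Math. Soc. \textbf{229} (2014), no. 1075.

\bibitem[SB13]{SB13}
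D. T. Stoeva, P. Balazs,
\emph{Canonical forms of unconditionally convergent multipliers},
J. Math. Anal. Appl. \textbf{399} (2013), 252--259.

\bibitem[Tse25]{Tse25}
A. Tselishchev,
\emph{Rescaling of unconditional Schauder frames in Hilbert spaces and completely bounded maps},
arXiv:2508.02802.

\end{thebibliography}

\end{document}
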